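\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\bal}{\bar{\alpha}}
\newcommand{\bX}{\bar{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conju}{conj}
\DeclareMathOperator{\foc}{foc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\begin{document}

\title[Positively curved submersions and second variation]
{Fiber dimension of positively curved submersions via the second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-\'Alvaro and Guijarro estimated the fiber dimension of a positively
curved Riemannian submersion using the conjugate radius of its base. We derive
their inequality from the second variation formula and a count of linear
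equations. The same count gives a sharp form of their estimate involving the
shortest closed geodesic.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Riemannian submersions are a principal source of positively curved manifolds, so
it is natural to ask how positive curvature of the total space restricts them.
For a submersion $M^{n+k}\to B^n$ with $M$ compact and positively curved,
Petersen and Wilhelm conjectured that $k\leq n-1$. Counterexamples on
$S^2\times S^2$ have recently been announced in \cite{CGS} and \cite{LP}.

There are, however, bounds on $k$ that take the geometry of the base into
account. Jim\'enez \cite{Ji} showed that $\sec_M\geq1$ and $\sec_B\leq C$ imply
$k\leq\frac13(C-1)(n-1)$. Gonz\'alez-\'Alvaro and Guijarro \cite{GG} replaced the
upper curvature bound by the conjugate radius $\conju(B)$, that is, the infimum
of the lengths of the geodesic segments in $B$ with conjugate endpoints. Our
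purpose is to give a short and elementary proof of their main theorem.

\begin{theorem}[Gonz\'alez-\'Alvaro and Guijarro]\label{thm:A}
If $p:M^{n+k}\to B^n$ is a Riemannian submersion of compact manifolds and
$\sec_M\geq1$, then
\[
k\leq\left(\frac{\pi}{\conju(B)}-1\right)(n-1).
\]
\end{theorem}

The proof in \cite{GG}, the only earlier one that we know, counts zeros in
Lagrangian spaces of Jacobi fields along geodesics whose length tends to
infinity. It relies on Wilking's transverse Jacobi equation \cite{Wil},
projectable and holonomy Jacobi fields, and two results of Lytchak \cite{Lyt}: an
inequality between the indices of two Lagrangians, and an additivity formula for
the index.

None of these tools is needed for the proof below. We take a single horizontal
geodesic of length $(n+k-1)c$, where $c<\conju(B)$. If the theorem failed, linear
algebra would provide an energy-decreasing variation field that is vertical at
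every multiple of $c$. Its projection would decrease the energy of one of the
segments of length $c$ in the base, with fixed endpoints, and this is impossible.

The ingredients are classical. Lemma \ref{lem:projection} is a weak form of
O'Neill's comparison of index forms \cite{ON} (see also \cite{CJP}), and Lemma
\ref{lem:sines} is the Morse--Schoenberg estimate \cite{Sak}; we prove both in a
few lines. Imposing vanishing conditions at the points of a subdivision goes back
to Morse; see \cite[\S15]{Mi}. The idea of playing the index of a horizontal
geodesic against that of its projection is due, for this problem, to \cite{GG}.
It is also remarked there that the Morse--Schoenberg lemma, combined with
Lytchak's inequality, gives the lower bound for the index of a Lagrangian. What we
add is the direct count that makes the Lagrangians and the asymptotics
unnecessary.

As in \cite{GG}, Rauch's estimate $\conju(B)\geq\pi/\sqrt C$ turns Theorem
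\ref{thm:A} into a curvature bound.

\begin{cor}[\cite{GG}]
If in addition $\sec_B\leq C$, where $C>0$, then $k\leq(\sqrt C-1)(n-1)$.
\end{cor}

Our argument also recovers the version for foliations. The focal radius
$\foc(\calF)$ is defined in section \ref{sec:A}.

\begin{cor}[\cite{GG}]\label{cor:foliation}
A metric foliation $\calF$ with $k$-dimensional leaves on a compact manifold
$M^{n+k}$ with $\sec_M\geq1$ satisfies
\[
k\leq\left(\frac{\pi}{\foc(\calF)}-1\right)(n-1).
\]
\end{cor}

Finally, doubling the number of unknowns gives the following statement, which
appears in the arXiv version of \cite{GG} with $3\pi$ in place of $2\pi$.

\begin{theorem}\label{thm:B}
In the situation of Theorem \ref{thm:A}, let $\ell_0$ be the least length of a
nonconstant closed geodesic of $B$. Then
\[
k\leq\left(\frac{2\pi}{\ell_0}-1\right)(n-1).
\]
\end{theorem}

Both theorems are equalities for the Hopf fibrations $S^{2n-1}(1)\to S^n(1/2)$,
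$n=2,4,8$, where $k=n-1$, $\conju(B)=\pi/2$ and $\ell_0=\pi$.

Section \ref{sec:index form} states the textbook facts that we use, and section
\ref{sec:bounds} contains the two lemmas. Theorem \ref{thm:A} and Corollary
\ref{cor:foliation} are proved in section \ref{sec:A}, and Theorem \ref{thm:B} in
section \ref{sec:B}.

\section{The index form}\label{sec:index form}

Manifolds are connected and without boundary, vector fields are smooth, and
geodesics have unit speed. The energy of a curve $\gamma$ is
$E(\gamma)=\frac12\int|\gamma'|^2$. The index form of a geodesic
$\gamma:[a,b]\to N$ is the quadratic form
\[
I(X)=I_{[a,b]}(X)=\int_a^b\left(|X'|^2-\ip{R(X,\gamma')\gamma'}{X}\right)dt
\]
on vector fields along $\gamma$. We need two of its properties
\cite[Chapters 9 and 10]{dC}.

\smallskip
\noindent\emph{Second variation.} If $\gamma_s$ is a variation of $\gamma$ with
fixed endpoints and variation field $X$, then
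$\frac{d^2}{ds^2}\big|_{s=0}E(\gamma_s)=I(X)$.

\smallskip
\noindent\emph{Jacobi's criterion.} If $\gamma(a)$ has no conjugate point along
$\gamma$ in $(a,b]$, then $I(X)\geq0$ whenever $X(a)=0$ and $X(b)=0$.

\smallskip
Let $p:M\to B$ be a Riemannian submersion with $M$ compact. Recall that every
geodesic $\bal$ of $B$ has a horizontal lift $\al$, and that $\al$ is a geodesic
\cite[Chapter 1]{GrW}. For a field $X$ along $\al$ we write $\bX=p_*X$. Since
$\al'$ is horizontal, $\ip{\bX}{\bal'}=\ip{X}{\al'}$, so fields normal to $\al$
project to fields normal to $\bal$. The dimensions of the normal spaces of $\al$
and $\bal$ will be denoted by
\[
d=n+k-1\qquad\text{and}\qquad e=n-1.
\]

\section{Bounds on the index form}\label{sec:bounds}

\subsection{Projection to the base}

\begin{lem}\label{lem:projection}
If $X$ is a field along a horizontal geodesic $\al:[0,T]\to M$ that vanishes at
both ends, then $I(\bX)\leq I(X)$.
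\end{lem}

\begin{proof}
Put $\al_s(t)=\exp_{\al(t)}(sX(t))$. Then $\al_s$ and $p\circ\al_s$ are
variations with fixed endpoints, with variation fields $X$ and $\bX$. The
function $h(s)=E(\al_s)-E(p\circ\al_s)$ is nonnegative because $p_*$ does not
increase norms, and $h(0)=0$ because $\al$ is horizontal. Hence
$0\leq h''(0)=I(X)-I(\bX)$.
\end{proof}

\subsection{The effect of positive curvature}

\begin{lem}\label{lem:sines}
Let $\al:[0,T]\to M^{d+1}$ be a geodesic, where $\sec_M\geq1$, and let $r$ be a
positive integer with $T>r\pi$. Then $I$ is negative definite on an
$rd$-dimensional space $V$ of normal fields along $\al$ that vanish at both ends.
\end{lem}

\begin{proof}
Let $V$ consist of the fields $X(t)=\sum_{j=1}^r\sin(j\pi t/T)\,P_j(t)$, where
$P_1,\dots,P_r$ are arbitrary parallel fields normal to $\al$. By the
orthogonality relations for sines and cosines,
\[
I(X)\leq\int_0^T\left(|X'|^2-|X|^2\right)dt
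=\frac T2\sum_{j=1}^r\left(\frac{j^2\pi^2}{T^2}-1\right)|P_j|^2 .
\]
This is negative unless all the $P_j$ vanish. In particular $X$ determines the
$P_j$, so $\dim V=rd$.
\end{proof}

If $n=1$, Theorems \ref{thm:A} and \ref{thm:B} just say that $k=0$. In that case
every normal field has $\bX=0$, so the two lemmas, with $r=1$, force $d=k=0$. In
the proofs of the theorems we therefore assume $e\geq1$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The inequality to be proved reads $d\cdot\conju(B)\leq e\pi$. If it fails, there
is a number $c<\conju(B)$ with $dc>e\pi$. Take a horizontal geodesic
$\al:[0,dc]\to M$, and let $V$ be the space given by Lemma \ref{lem:sines} for
$r=e$. It has dimension $de$.

For $X\in V$, each value $\bX(t)$ lies in the $e$-dimensional space
$\bal'(t)^\perp$. Thus
\begin{equation}\label{eq:nodes}
\bX(c)=0,\quad\bX(2c)=0,\quad\dots,\quad\bX((d-1)c)=0
\end{equation}
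is a system of $(d-1)e$ homogeneous linear equations in $de$ unknowns, and it has
a nonzero solution $X\in V$. The field $\bX$ vanishes at both ends of every
interval $[(i-1)c,ic]$, $1\leq i\leq d$, and $c<\conju(B)$. Jacobi's criterion
and the two lemmas now give the contradiction
\[
0\leq\sum_{i=1}^d I_{[(i-1)c,\,ic]}(\bX)=I(\bX)\leq I(X)<0 .
\]
This proves Theorem \ref{thm:A}.\qed

\medskip

We turn to metric foliations. Here $\foc(\calF)$ denotes the infimum of the
lengths of the geodesic segments that leave a leaf orthogonally and end at a
focal point of that leaf; it is positive when $M$ is compact. Vertical and
horizontal now mean tangent and orthogonal to the leaves. Since there is no base
to project to, we use two further standard facts. Let $\al:[a,b]\to M$ be a
horizontal geodesic, and let $S$ be the shape operator of the leaves in the
direction $\al'$. For a field $X$ that is vertical at time $t$, put
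$\sigma_X(t)=\ip{SX(t)}{X(t)}$.

\begin{enumerate}
\item Every vertical vector at $\al(b)$ is the value of a \emph{holonomy field}:
a Jacobi field $J$ along $\al$ that is everywhere vertical, with $J'+SJ$
everywhere horizontal \cite[Section 1.4]{GrW}.
\item (Index lemma, \cite[Chapter 11]{BC}.) Suppose that the leaf through
$\al(a)$ has no focal point along $\al$ in $(a,b]$. Let $J$ be a normal Jacobi
field with $J(a)$ vertical and $J'(a)+SJ(a)$ horizontal. Then every normal field
$X$ with $X(a)$ vertical and $X(b)=J(b)$ satisfies
$I(X)-\sigma_X(a)\geq\ip{J'(b)}{J(b)}$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:foliation}]
Let $X$ be a normal field along a horizontal geodesic, vertical at times $a$ and
$b$, where $0<b-a<\foc(\calF)$. Applying (2) to the holonomy field with
$J(b)=X(b)$ gives
\begin{equation}\label{eq:telescope}
I_{[a,b]}(X)\geq\sigma_X(a)-\sigma_X(b).
\end{equation}
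Suppose that $e\geq1$ and that $dc>e\pi$ for some $c<\foc(\calF)$. The count used
for \eqref{eq:nodes} yields a nonzero $X\in V$ whose horizontal part vanishes at
every multiple of $c$. Adding \eqref{eq:telescope} over the intervals
$[(i-1)c,ic]$, we get $I(X)\geq\sigma_X(0)-\sigma_X(dc)=0$, contrary to Lemma
\ref{lem:sines}.

If $e=0$, all normal fields are vertical. The same sum, over a fine subdivision
of a horizontal geodesic longer than $\pi$, then contradicts Lemma
\ref{lem:sines} with $r=1$ unless $k=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

As in \cite{GG}, we start from the Lyusternik--Fet theorem with its index
estimate \cite[Theorem 1.3]{BTZ}: if $\pi_q(B)$ is the first nontrivial homotopy
group of a compact Riemannian manifold $B$, then $B$ has a nonconstant closed
geodesic of index at most $q-1$. By Hurewicz's theorem, $q\leq n$. Let $\bal$ be
such a geodesic and $\ell\geq\ell_0$ its length.

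Let $U$ be the space of fields along $\bal|_{[0,\ell]}$ that vanish at both ends,
and let $U_-\subset U$ be a subspace of maximal dimension on which $I$ is
negative definite. Then $\dim U_-\leq q-1\leq e$. Moreover, $I(Y)\geq0$ for every
$Y\in U$ that is $I$-orthogonal to $U_-$, since otherwise $Y$ could be added to
$U_-$.

It suffices to show that $d\ell\leq2e\pi$, so assume the opposite. Run $d$ times
around $\bal$, lift to a horizontal geodesic $\al:[0,d\ell]\to M$, and take the
space $V$ of Lemma \ref{lem:sines} for $r=2e$. It has dimension $2de$. First
impose the $(d-1)e$ equations \eqref{eq:nodes}, with $c=\ell$. For a solution
$X$, the $d$ fields
\[
Y_i(t)=\bX((i-1)\ell+t),\qquad 0\leq t\leq\ell,\quad 1\leq i\leq d,
\]
belong to $U$. Requiring each of them to be $I$-orthogonal to $U_-$ adds at most
$de$ linear equations. As $(d-1)e+de<2de$, some nonzero $X\in V$ satisfies all
the equations, and then
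\[
0\leq\sum_{i=1}^d I(Y_i)=I(\bX)\leq I(X)<0 .
\]
This contradiction proves Theorem \ref{thm:B}.\qed

\end{document}
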